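\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}
\newtheorem{lm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\newcommand{\da}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\dc}{i\partial\bar\partial}
\newcommand{\psh}{\mathcal{PSH}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}

\title[Quasi-continuity on almost complex surfaces]{A short proof of quasi-continuity on almost complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pli\'s's theorem that plurisubharmonic functions on an almost complex surface are quasi-continuous for the relative Monge-Amp\`ere capacity. The proof is an energy estimate for smooth functions. We also recover the pluripolarity of negligible sets and of $J$-holomorphic curves, and the Josefson type theorem.
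\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a strictly pseudoconvex domain in an almost complex manifold $(M,J)$ of real dimension $4$. Each bounded plurisubharmonic function $v$ has a Monge-Amp\`ere measure $(\dc v)^2$, see \cite{p2,hlp}, and the relative capacity of a Borel set $E\subset\Omega$ is
$$\capa(E)=\capa(E,\Omega)=\sup\Big\{\int_E(\dc v)^2:\ v\in\psh(\Omega),\ -1\le v\le0\Big\}.$$

Our aim is a short proof of the main result of Pli\'s \cite{p}: \emph{every plurisubharmonic function on $\Omega$, bounded or not, is finite and continuous outside an open set of arbitrarily small capacity} (Theorem \ref{main}). In $\mathbb C^n$ this is due to Bedford and Taylor \cite{bt}.

If $J$ is not integrable, $\dc u$ need not be closed, and integration by parts leaves error terms involving gradients. The proof in \cite{p}, the only earlier one we know, estimates these terms for non-smooth functions, uniformly in the test function $v$. It uses an auxiliary capacity, a calculus of currents such as $i\da u\wedge\db v\wedge\dc w$, and a Stokes formula for them. The unbounded case is obtained from the description of pluripolar sets by capacity, which also requires a convergence theorem for increasing sequences, extremal functions and a uniqueness lemma.

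Our proof of Theorem \ref{main} needs none of these. We compare the smooth approximants of a function with each other, and never with their limit. If $u\le w$ are two of them, modified so as to agree near $\da\Omega$, and $\En(u)=\int u\,(dd^cu)^2$, then
\begin{align*}
t^3\capa(\{w-u>3t\})&\le\int(w-u)(dd^cu)^2\\
&\le2\big(\En(w)-\En(u)\big)+C\int|\da u\wedge\da w|\,|d(u+w)|\,dV.
\end{align*}
The first inequality removes $v$ with no error term, and the second is a single integration by parts. The energies are bounded, so they converge along a subsequence. The last integral tends to $0$, essentially because $\da u\wedge\da u=0$. Hence the approximants form a Cauchy sequence in capacity.

The complete proof occupies Sections \ref{basic}--\ref{qc}. Apart from elementary properties of plurisubharmonic functions, it quotes only the regularization theorem and the construction of the Monge-Amp\`ere measure. The argument applies equally to increasing sequences. In Section \ref{appl} we use this to reprove the other results announced in \cite{p}, on negligible sets (Theorem \ref{negl}), global pluripolarity (Theorem \ref{jos}) and curves (Corollary \ref{curves}).

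Several ideas are borrowed. The positivity and exactness of $(dd^cu)^2$, and the $L^2$ bound for $\da u\wedge\da w$, are taken from \cite{p} and reproved here for smooth functions. Lemma \ref{caplemma} is a variant of a standard consequence of the comparison principle, see \cite{k,x}. On K\"ahler manifolds it is known that convergence in energy implies convergence in capacity \cite{bbgz}. The convergence of gradients is a version of \cite{c} and \cite[Proposition 4.2]{p2}. The balayage and the gluing in Section \ref{appl} follow \cite{bt,p}. Our contribution is to use the energy as a Cauchy criterion before any theory for non-smooth functions is available, and to show that non-integrability does not affect this criterion.

\section{Preliminaries}

\subsection{Almost complex surfaces and plurisubharmonic functions}
The structure $J$ is smooth. We write $d=\da+\db-\theta-\bar\theta$, where $\theta$ has bidegree $(2,-1)$ and is an operator of order zero.

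An upper semicontinuous function, not identically $-\infty$ on any component of its domain, is \emph{plurisubharmonic} if it is subharmonic or $-\infty$ along each $J$-holomorphic disc. For smooth $u$ this means $\dc u\ge0$. The usual rules for sums, maxima, convex increasing compositions, gluing and decreasing limits follow by restriction to discs. We denote by $\max_s$ a regularized maximum. It is a smooth convex function on $\mathbb R^2$, non-decreasing in each variable, with $\max\le\max_s\le\max+s$, and $\max_s(x,y)=\max(x,y)$ when $|x-y|\ge s$.

By \cite[Section 8]{hl}, plurisubharmonic functions are locally integrable and satisfy $\dc u\ge0$. Conversely, an $L^1_{loc}$ function with $\dc u\ge0$ agrees almost everywhere with exactly one plurisubharmonic function, its essential upper limit. Thus an inequality between plurisubharmonic functions that holds almost everywhere holds everywhere. With Choquet's lemma it also follows that if $u$ is the supremum of a plurisubharmonic family which is locally bounded above, then its upper regularization $u^\star$ is plurisubharmonic and equals $u$ almost everywhere.

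A manifold is \emph{almost Stein} if it has a smooth strictly plurisubharmonic exhaustion function. A domain $\Omega\Subset M$ is \emph{strictly pseudoconvex} if $\Omega=\{\rho<0\}$, where $\rho$ is smooth and strictly plurisubharmonic near $\bar\Omega$ and $d\rho\ne0$ on $\da\Omega$. Such domains are almost Stein, and small coordinate balls are examples.

Throughout, $\Omega$ is such a domain and $\rho\ge-1$. Norms are taken with respect to $\omega=\dc\rho$ and $dV=\omega^2$, normalized by $|df|^2dV=i\da f\wedge\db f\wedge\omega$.

\begin{thr}[{\cite[Theorem 4.1]{hlp}}]\label{reg}
On an almost Stein manifold every plurisubharmonic function is the pointwise limit of a decreasing sequence of smooth plurisubharmonic functions.
\end{thr}

\subsection{Dirichlet problem}
We invoke the next result only in Section \ref{appl}, and only for small balls. It is from \cite{p1}. The second order estimate there is corrected in \cite{ctw}, see \cite[Section 2.2]{p}.

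\begin{thr}\label{dir}
Let $B$ be strictly pseudoconvex, $\varphi\in\mathcal C^\infty(\bar B)$, and let $\mu$ be a smooth positive volume form near $\bar B$. There is a plurisubharmonic $w\in\mathcal C^\infty(\bar B)$ with $(\dc w)^2=\mu$ in $B$ and $w=\varphi$ on $\da B$. If $v\in\mathcal C^2(\bar B)$ is plurisubharmonic, $(\dc v)^2\ge\mu$, and $v\le\varphi$ on $\da B$, then $v\le w$.
\end{thr}

\subsection{Monge-Amp\`ere operator}
The following is \cite[Propositions 4.2 and 5.2]{p2} combined with Theorem \ref{reg}. The reader may take it as the definition of the operator.

\begin{thr}\label{ma}
For a locally bounded plurisubharmonic $u$, $(\dc u)^2$ is a positive Radon measure. On any open set where smooth plurisubharmonic functions $u_k$ decrease to $u$, it is the weak limit of $(\dc u_k)^2$.
\end{thr}

As a supremum of measures, $\capa$ is monotone, countably subadditive and continuous along increasing unions. Also $\capa(E,\Omega)\le\capa(E,B)$ for $E\subset B\subset\Omega$.

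\section{Basic estimates}\label{basic}

For a smooth real function $u$ put $d^cu=\frac i2(\db u-\da u)$. The real form $dd^cu=i\,d\db u$ splits as
$$dd^cu=\dc u+Nu,\qquad Nu=\nu+\bar\nu,\quad \nu=-i\theta\db u,$$
where $\nu$ has type $(2,0)$ and $|Nu|\le C|du|$. On a surface, forms of type $(2,0)$ or $(0,2)$ have zero product with $(1,1)$-forms, and $\nu\wedge\bar\nu\ge0$. So for smooth plurisubharmonic $u$,
\begin{equation}\label{pos}
(dd^cu)^2=(\dc u)^2+(Nu)^2\ge(\dc u)^2\ge0.
\end{equation}
Direct calculation also gives
\begin{equation}\label{types}
da\wedge d^ca=i\da a\wedge\db a,\qquad da\wedge d^cb-db\wedge d^ca=2\,{\rm Im}(\da a\wedge\da b).
\end{equation}

\begin{lm}\label{stokes}
All functions below, except $g$, are smooth and real on an open set $W\subset\Omega$.

i) If $a$ has compact support, then
\begin{equation}\label{green}
\Big|\int_W(a\,dd^cb-b\,dd^ca)\wedge dd^cc\,\Big|\le C\int_W|\da a\wedge\da b|\,|dc|\,dV,
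\end{equation}
where $C$ depends only on $\Omega$, $\rho$ and $J$.

ii) Let $f=w-u$ and $\{f>0\}\Subset W$. If $g$ vanishes on $(-\infty,0]$ and is smooth on $[0,\infty)$, then
\begin{equation}\label{comp}
\int_W g(f)\big((dd^cu)^2-(dd^cw)^2\big)=\int_{\{f>0\}}g'(f)\,i\da f\wedge\db f\wedge\dc(u+w).
\end{equation}
\end{lm}

\begin{proof}
i) By Stokes' theorem and (\ref{types}), the integral on the left equals $-2\int{\rm Im}(\da a\wedge\da b)\wedge dd^cc$. Only the part $Nc$ of $dd^cc$ contributes.

ii) We have $(dd^cu)^2-(dd^cw)^2=-d\big(d^cf\wedge dd^c(u+w)\big)$, and $g(f)$ is Lipschitz with compact support. Integrate by parts. Since $df\wedge d^cf$ has type $(1,1)$, only the part $\dc(u+w)$ of $dd^c(u+w)$ contributes.
\end{proof}

\begin{lm}\label{caplemma}
Let $u,w$ be smooth plurisubharmonic functions on $\Omega$ with $\{u<w\}\Subset\Omega$. For $t>0$,
$$t^3\capa(\{w-u>3t\})\le\int_\Omega(w-u)_+(dd^cu)^2 .$$
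\end{lm}

\begin{proof}
Put $f=w-u$ and choose an open $W$ with $\{f>0\}\Subset W\Subset\Omega$. Let $v$ be smooth and plurisubharmonic with $|v|\le1$ on $W$, and set $w'=w+t(v-1)$ and $F=w'-u$. On $W$ we have $f-2t\le F\le f$, and $(dd^cw')^2\ge t^2(\dc v)^2$ by (\ref{pos}). Apply (\ref{comp}) to $u,w'$ with $g(x)=x_+$. Its right side is non-negative, so
$$t^3\int_{\{f>3t\}}(\dc v)^2\le\int_WF_+(dd^cw')^2\le\int_WF_+(dd^cu)^2\le\int_\Omega f_+(dd^cu)^2 .$$
If $v$ is any plurisubharmonic function with $-1\le v\le0$, its approximants from Theorem \ref{reg} eventually satisfy $|v_k|\le1$ on $\bar W$. The set $\{f>3t\}$ is open, so the estimate passes to $v$ by Theorem \ref{ma}.
\end{proof}

The next lemma, of Chern-Levine-Nirenberg type, serves to treat unbounded functions.

\begin{lm}\label{sub}
For each open $V\Subset\Omega$ there are a compact $L\subset\Omega$ and a constant $C$ such that
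$$\capa(V\cap\{\psi<-4\})\le C\int_L|\psi|\,dV$$
whenever $\psi\in\psh(\Omega)$ and $\psi\le1$ on $L$. In particular, for every $\psi\in\psh(\Omega)$ we have $\capa(V\cap\{\psi<-s\})\to0$ as $s\to\infty$.
\end{lm}

\begin{proof}
Fix $A>4$ with $A\rho<-4$ on $V$. Take non-negative test functions $\chi,\chi_1$ with $\chi=1$ on $\{A\rho\le-1\}$ and $\chi_1=1$ on ${\rm supp}\,\chi$, and let $L={\rm supp}\,\chi_1$.

Let $u\ge A\rho$ be smooth and plurisubharmonic with $|u|\le A$ on $L$. Lemma \ref{caplemma} with $w=-1$ and $t=1$ gives $\capa(\{u<-4\})\le A\int\chi(dd^cu)^2$. By (\ref{green}) and the identity $\int u\,dd^c\chi\wedge dd^cu=-\int du\wedge d^cu\wedge dd^c\chi$,
$$\int\chi(dd^cu)^2\le C\int\chi_1|du|^2dV\le C\int\chi_1\,dd^c(u^2+2Au)\wedge\omega\le C'\int_L|u|\,dV.$$
The second inequality holds because $\dc(u^2+2Au)\ge2i\da u\wedge\db u$ on $L$. The third follows by moving both derivatives onto $\chi_1\omega$.

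Apply this to smooth $u_k\downarrow\max(\psi,A\rho)$, for large $k$. The sets $\{u_k<-4\}$ increase, their union contains $V\cap\{\psi<-4\}$, and $|\max(\psi,A\rho)|\le|\psi|$. This proves the inequality. For the last assertion apply it to $4\psi/s$.
\end{proof}

\section{Convergence theorem for monotone sequences}

\begin{thr}\label{egorov}
Let $(u_j)$ be a monotone, locally uniformly bounded sequence of smooth plurisubharmonic functions on $\Omega$, and let $\eps>0$. There is an open set $U$ with $\capa(U)<\eps$ such that $(u_j)$ converges uniformly on compact subsets of $\Omega\setminus U$.
\end{thr}

\begin{proof}
By countable subadditivity it suffices to obtain uniform convergence on $V\setminus U$ for a given open $V\Subset\Omega$. By monotonicity we may pass to subsequences.

Choose $\delta>0$ with $V\subset\{\rho<-3\delta\}$, and $b$ with $|u_j|\le b$ on $L=\{\rho\le-\delta\}$. Let $\sigma=(b+2)(\rho+2\delta)/\delta$. Replace $u_j$ by $\max_1(u_j,\sigma)$ on $L$ and by $\sigma$ outside $L$. This changes nothing on $V$. After adding a constant, we may thus assume that the $u_j$ are smooth on $\bar\Omega$, uniformly bounded, non-negative, and all equal outside $L$.

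Below, $u\le w$ denote two terms $u_j,u_k$ of the sequence, and $f=w-u\ge0$. Limits are taken as $j,k\to\infty$, and constants do not depend on $j,k$.

\smallskip
\emph{Step 1: bounds.} By Stokes' theorem, the mass $m(\varphi)=\int_\Omega(dd^c\varphi)^2$ of a function $\varphi\in\mathcal C^\infty(\bar\Omega)$ depends only on its values outside $L$. Since $2i\da u\wedge\db u\le\dc(u^2)$, inequality (\ref{pos}) gives
\begin{gather*}
\|du\|_{2}^2\le\int_\Omega\dc(u^2)\wedge\dc\rho\le m(u^2+\rho)\le C,\\
\|\da u\wedge\da w\|_{2}^2\le C\int_\Omega i\da u\wedge\db u\wedge i\da w\wedge\db w\le C\,m(u^2+w^2)\le C'.
\end{gather*}
The energy $\En(u)=\int_\Omega u\,(dd^cu)^2$ lies between $0$ and $m(u)\sup u$, so it is bounded too. We pass to a subsequence along which $\|du_j\|_2$ and $\En(u_j)$ converge.

\smallskip
\emph{Step 2: gradients.} The $L^2$ scalar product of $df$ and $dw$ is
$$\int_\Omega df\wedge d^cw\wedge\omega=-\int_\Omega f\,\dc w\wedge\omega+\int_\Omega f\,d^cw\wedge d\omega\le C\|f\|_2 .$$
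Since $\|f\|_2\to0$ by bounded convergence, we get
$$\|df\|_2^2\le\|du\|_2^2-\|dw\|_2^2+2C\|f\|_2\to0 .$$
So $(du_j)$ is a Cauchy sequence in $L^2$. Consequently $\da u\wedge\da w=\da u\wedge\da f$ tends to $0$ in $L^1$. For any fixed $l$,
\begin{align*}
R&:=\int_\Omega|\da u\wedge\da w|\,|d(u+w)|\,dV\\
&\le\|\da u\wedge\da w\|_2\,\|d(u+w-2u_l)\|_2+2\|\da u\wedge\da w\|_1\,\|du_l\|_\infty .
\end{align*}
The second term tends to $0$. By Step 1 the first is as small as we like when $j,k,l$ are large. Hence $R\to0$.

\smallskip
\emph{Step 3: energy.} Write $\alpha=dd^cu$ and $\beta=dd^cw$. By (\ref{green}), applied with $a=f$, $b=w$, $c=u+w$,
\begin{align*}
\En(w)-\En(u)&=\int_\Omega f\alpha^2+\int_\Omega w\,dd^cf\wedge(\alpha+\beta)\\
&\ge\int_\Omega f\,(\alpha^2+\alpha\wedge\beta+\beta^2)-CR .
\end{align*}
By (\ref{pos}), $2(\alpha^2+\alpha\wedge\beta+\beta^2)=\alpha^2+\beta^2+(\alpha+\beta)^2\ge\alpha^2$. Lemma \ref{caplemma} now gives, for every $t>0$,
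$$t^3\capa(\{f>3t\})\le\int_\Omega f\alpha^2\le2\big(\En(w)-\En(u)+CR\big)\to0 .$$

We can therefore pass to a further subsequence for which the open sets $U_j=\{|u_{j+1}-u_j|>2^{-j}\}$, $j\ge1$, have capacity less than $2^{-j}\eps$. It converges uniformly outside $U=\bigcup U_j$.
\end{proof}

\section{Quasi-continuity}\label{qc}

\begin{thr}\label{main}
Let $\Omega$ be a strictly pseudoconvex domain in an almost complex surface, $u\in\psh(\Omega)$ and $\eps>0$. There is an open set $U\subset\Omega$ with $\capa(U,\Omega)<\eps$ such that the restriction of $u$ to $\Omega\setminus U$ is finite and continuous.
\end{thr}

\begin{proof}
The function $e^u$ is plurisubharmonic and locally bounded. Applying Theorem \ref{egorov} to its smooth approximants, we find an open $U_0$ with $\capa(U_0)<\eps/2$ such that the restriction of $e^u$ to $\Omega\setminus U_0$ is continuous. Exhaust $\Omega$ by open sets $V_n\Subset\Omega$, $n\ge1$. By Lemma \ref{sub} there are numbers $s_n$ such that the open sets $U_n=V_n\cap\{u<-s_n\}$ have capacity less than $2^{-n-1}\eps$. They cover $\{u=-\infty\}$, so we can take $U=\bigcup_{n\ge0}U_n$.
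\end{proof}

\begin{crl}
If plurisubharmonic functions $u_k$ decrease to $u\in\psh(\Omega)$, then $u_k\to u$ in capacity on compact subsets of $\Omega$.
\end{crl}

\begin{proof}
Outside one open set of small capacity, $u$ and all the $u_k$ are finite and continuous. Apply Dini's theorem there.
\end{proof}

\section{Applications to pluripolarity}\label{appl}

A set $E$ is \emph{pluripolar} if each of its points has a neighbourhood $B$ with a function $\psi\in\psh(B)$ equal to $-\infty$ on $E\cap B$. The outer capacity $\capa^\star(E)$ is the infimum of $\capa(U)$ over open sets $U\supset E$. It is countably subadditive.

The following estimate replaces the uniqueness lemma of \cite{p}. The exponential test function is the usual device for absorbing terms quadratic in the gradient.

\begin{lm}\label{vol}
For each $\eta>0$ there is a constant $C_\eta$ such that
$$\|h\|_{1}\le2\eta\int_\Omega dV+C_\eta\int_\Omega(\dc h)^2$$
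for all $h\in\psh(\Omega)$ with $-1\le h\le0$ and $h\to0$ at $\da\Omega$.
\end{lm}

\begin{proof}
Let $u\ge h$ be smooth and plurisubharmonic, and put $w=\eta(\rho-1)$ and $f=w-u\le1$. The set $\{f>0\}$ lies in the compact set $K=\overline{\{h<-\eta\}}\subset\Omega$. We have $(\dc w)^2=\eta^2dV$ and $|Nw|\le C\eta$. Hence, for some constant $C_0>0$,
$$(Nu)^2-(Nw)^2=(Nf)^2-2Nf\wedge Nw\le\big(C_0|df|^2+\tfrac12\eta^2\big)dV,$$
and so
$$(dd^cu)^2-(dd^cw)^2\le(\dc u)^2+\big(C_0|df|^2-\tfrac12\eta^2\big)dV .$$
Take $A=C_0/\eta$ and $g(x)=(e^{Ax}-1)_+$ in (\ref{comp}). Since $g'\ge Ag$ and $\dc(u+w)\ge\eta\omega$, the right side of (\ref{comp}) is at least $C_0\int g(f)|df|^2dV$. The gradient terms cancel, leaving
$$\tfrac12\eta^2\int_\Omega g(f)\,dV\le\int_\Omega g(f)(\dc u)^2\le e^A\int_K(\dc u)^2 .$$
Finally, $(-u)_+\le2\eta+g(f)/A$. Let $u$ decrease to $h$ and use Theorem \ref{ma}.
\end{proof}

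\begin{lm}\label{extr}
For each $\eta>0$ there is $\eps>0$ with the following property. If $U\subset\Omega$ is open and $\capa(U)<\eps$, then there is $h\in\psh(\Omega)$ with $-1\le h\le0$, $h=-1$ on $U$ and $\|h\|_1\le\eta$.
\end{lm}

\begin{proof}
For an open $G\Subset U$ let $h=h_G$ be the supremum of all plurisubharmonic $v\le0$ with $v\le-1$ on $G$. The function $h^\star$ belongs to this family, so $h$ is plurisubharmonic. Also $h\ge\max(-1,A\rho)$ for large $A$.

We claim that $(\dc h)^2=0$ on every small ball $B\Subset\Omega\setminus\bar G$. Take smooth plurisubharmonic $h_k\downarrow h$. By Theorem \ref{dir}, solve $(\dc w_k)^2=4^{-k}dV$ in $B$ with $w_k=h_k$ on $\da B$. The second part of that theorem gives
$$h_k+2^{-k}\rho\le w_k,\qquad w_{k+1}+2^{-k}\rho\le w_k .$$
Thus $w_k+2^{1-k}$ decreases to a plurisubharmonic $w\ge h$, and $(\dc w)^2=0$ by Theorem \ref{ma}. Since $w_k\le\max_{\da B}h_k$, we have $w\le0$.

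Let $\tilde h_k$ equal $\max(w_k,h_k)$ in $B$ and $h_k$ elsewhere. The plurisubharmonic functions $\tilde h_k+2^{1-k}$ decrease to the function equal to $w$ in $B$ and to $h$ elsewhere. This limit belongs to the family defining $h$. Hence $w=h$ in $B$, which proves the claim.

It follows that $\int_\Omega(\dc h_G)^2\le\capa(U)$. By Lemma \ref{vol}, $\|h_G\|_1\le\eta$ if $\eps$ is small enough, independently of $G$ and $U$. As $G$ increases to $U$, the functions $h_G$ decrease to the required function.
\end{proof}

\begin{crl}\label{polar}
For $E\subset\Omega$ the following are equivalent:

i) $E$ is pluripolar;

ii) $\capa^\star(E)=0$;

iii) $E\subset\{\psi=-\infty\}$ for some negative $\psi\in\psh(\Omega)$.

\noindent In particular, countable unions of pluripolar sets are pluripolar.
\end{crl}

\begin{proof}
Lemma \ref{sub}, applied in small balls, and countable subadditivity show that i) implies ii). If ii) holds, Lemma \ref{extr} provides plurisubharmonic $h_n\le0$ with $h_n=-1$ on $E$ and $\|h_n\|_1\le2^{-n}$. Then $\psi=-1+\sum h_n$ satisfies iii). Clearly iii) implies i).
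\end{proof}

\begin{thr}\label{negl}
Let $u$ be the supremum of a family in $\psh(\Omega)$ which is locally bounded above. Then the negligible set $\{u<u^\star\}$ is contained in $\{\psi=-\infty\}$ for some negative $\psi\in\psh(\Omega)$.
\end{thr}

\begin{proof}
By Corollary \ref{polar} it suffices to show that $V\cap\{u<u^\star\}$ is pluripolar for each open $V\Subset\Omega$. By Choquet's lemma we may assume that $u$ is the limit of an increasing sequence $(u_j)$. Considering $\max(u_j,-n)$ for each $n\in\mathbb N$, we may also assume that $u_1$ is bounded below. Fix a positive $b\ge\sup_V(u^\star-u_1)$, a continuous function $\varphi>u^\star$ on $\Omega$, and $\eps>0$.

By Theorems \ref{reg} and \ref{egorov} there are smooth plurisubharmonic $v_j\ge u_j$ and open sets $U_j$ with $\capa(U_j)<2^{-j}\eps$ such that
$$v_j\le u_j+\eps\ \text{ on }V\setminus U_j,\qquad v_j\le\varphi\ \text{ on }\{\rho\le-1/j\}.$$
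Put $w_1=v_1$ and $w_j=\max_{2^{-j}\eps}(w_{j-1},v_j)$. This sequence is smooth, plurisubharmonic, increasing and locally uniformly bounded. It satisfies $u_j\le w_j\le u_j+2\eps$ on $V\setminus\bigcup_{i\ge1}U_i$. By Theorem \ref{egorov} it converges uniformly on $V\setminus U_0$, where $U_0$ is open and $\capa(U_0)<\eps$. So for $U=\bigcup_{i\ge0}U_i$ and some $j$,
$$\capa(U)<2\eps,\qquad u\le u_j+3\eps\ \text{ on }V\setminus U .$$

Given $n$, choose $\eps<1/n$ so small that Lemma \ref{extr} yields a function $h_n$ for this $U$ with $\|h_n\|_1\le2^{-n}$. Then $u+bh_n\le u_j+3/n$ on all of $V$. Hence the inequality $u^\star+bh_n\le u_j+3/n$ between plurisubharmonic functions holds almost everywhere in $V$, and therefore everywhere in $V$. Thus
$$u^\star-u\le3/n-bh_n\quad\text{on }V\text{, for all }n.$$
The function $\sum h_n$ is plurisubharmonic. At any point of $V$ where it is finite we have $h_n\to0$, and so $u^\star=u$.
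\end{proof}

\begin{thr}\label{jos}
If $M$ is an almost Stein surface and $E\subset M$ is pluripolar, then $E\subset\{\psi=-\infty\}$ for some $\psi\in\psh(M)$.
\end{thr}

\begin{proof}
Let $\tau$ be a smooth strictly plurisubharmonic exhaustion function. Choose regular values $a_k$ with $a_{k+1}>a_k+1$, and let $\Omega_k=\{\tau<a_k\}$. Corollary \ref{polar}, applied to each component of $\Omega_{k+1}$, gives a negative $\psi_k\in\psh(\Omega_{k+1})$ equal to $-\infty$ on $E\cap\Omega_{k+1}$. We scale it so that its $L^1$ norm, for a fixed volume form on $M$, is at most $2^{-k}$.

Let $v_k$ equal $\max(\psi_k,\tau-a_k-1)$ on $\Omega_{k+1}$ and $\tau-a_k-1$ elsewhere. Then $v_k\in\psh(M)$, $\psi_k\le v_k\le0$ on $\Omega_k$, and $v_k\le-1$ on $E\cap\Omega_k$. Take $\psi=\sum v_k$.
\end{proof}

\begin{crl}\label{curves}
The image of any $J$-holomorphic map from the unit disc to an almost complex surface is pluripolar.
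\end{crl}

\begin{proof}
A non-constant $J$-holomorphic map has isolated critical points \cite[Section 2.4]{ms}. So the image is a countable union of points and embedded $J$-holomorphic discs. Each of these is pluripolar, by results of Chirka and Rosay, see \cite{r}. Apply Corollary \ref{polar} in small balls.
\end{proof}

\section{Remarks on open problems}

Question 2 of \cite{p} asks for a bound on $\capa^\star(E)$, for $E\Subset\Omega$, in terms of the Monge-Amp\`ere mass of $u_E^\star$. Here $u_E$ is the supremum of all plurisubharmonic $v\le0$ with $v\le-1$ on $E$. Our lemmas give such a bound. If $E\subset V\Subset\Omega$ with $V$ open, then Lemma \ref{sub} applied to $5v$ shows that $\capa^\star(E)\le C\|v\|_1$ for each such $v$, with $C$ depending on $V$. By Choquet's lemma and Lemma \ref{vol}, for every $\eta>0$,
$$\capa^\star(E)\le C\|u_E^\star\|_1\le C\Big(2\eta\int_\Omega dV+C_\eta\int_\Omega(\dc u_E^\star)^2\Big).$$

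We make no claim in higher dimension. Already (\ref{pos}) uses that $M$ is a surface.

\begin{thebibliography}{BBGZ}
\bibitem[BT]{bt} E. Bedford, B. A. Taylor, \textit{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.
\bibitem[BBGZ]{bbgz} R. Berman, S. Boucksom, V. Guedj, A. Zeriahi, \textit{A variational approach to complex Monge-Amp\`ere equations}, Publ. Math. IH\'ES 117 (2013), 179--245.
\bibitem[C]{c} U. Cegrell, \textit{The gradient lemma}, Ann. Polon. Math. 91 (2007), 143--146.
\bibitem[CTW]{ctw} J. Chu, V. Tosatti, B. Weinkove, \textit{The Monge-Amp\`ere equation for non-integrable almost complex structures}, J. Eur. Math. Soc. 21 (2019), 1949--1984.
\bibitem[HL]{hl} F. R. Harvey, H. B. Lawson, \textit{Potential theory on almost complex manifolds}, Ann. Inst. Fourier 65 (2015), 171--210.
\bibitem[HLP]{hlp} F. R. Harvey, H. B. Lawson, S. Pli\'s, \textit{Smooth approximation of plurisubharmonic functions on almost complex manifolds}, Math. Ann. 366 (2016); arXiv:1411.7137.
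\bibitem[K]{k} S. Ko\l odziej, \textit{The complex Monge-Amp\`ere equation and pluripotential theory}, Mem. Amer. Math. Soc. 178 (2005), no. 840.
\bibitem[MS]{ms} D. McDuff, D. Salamon, \textit{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.
\bibitem[P]{p} S. Pli\'s, \textit{On the relative capacity on almost complex surface}, arXiv:1809.11006.
\bibitem[P1]{p1} S. Pli\'s, \textit{The Monge-Amp\`ere equation on almost complex manifolds}, Math. Z. 276 (2014); arXiv:1106.3356.
\bibitem[P2]{p2} S. Pli\'s, \textit{Monge-Amp\`ere operator on four dimensional almost complex manifolds}, J. Geom. Anal. 26 (2016); numbering as in arXiv:1305.3461.
\bibitem[R]{r} J.-P. Rosay, \textit{Pluri-polarity in almost complex structures}, Math. Z. 265 (2010); arXiv:0902.4452.
\bibitem[X]{x} Y. Xing, \textit{Continuity of the complex Monge-Amp\`ere operator}, Proc. Amer. Math. Soc. 124 (1996), 457--467.
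\end{thebibliography}

\end{document}
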